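\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[unicode,hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}

\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\pay}{pay}
\DeclareMathOperator{\Core}{Core}

\title{A Deterministic Truthful Approximation Scheme\\ for Cascade Position Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a cascade position auction, a platform matches advertisers to positions and orders the resulting list, and each displayed advertisement reduces the attention left for later ones. For arbitrary advertiser--position click probabilities, the known truthful constant-factor mechanisms omit advertisements at random. They are truthful only in expectation, and the best of them guarantee half of the optimal welfare. For every $\varepsilon>0$, we give a deterministic dominant-strategy mechanism that obtains a $1-\varepsilon$ fraction of the optimal welfare whenever the nonzero bids lie in a public interval $[1,H]$. The obstacle is that exact click-through rates must be monotone, while an efficient algorithm keeps track of rounded rates only. We place a public grid on each advertiser's click-through rate and show that some near-optimal list has all of its grid cells determined by a constant number of checkpoints. The allocation and payments are computable in time polynomial in the input length and $H$ with a subroutine for bipartite exact matching, and hence by a randomized algorithm with exponentially small error. For unrestricted bids, a uniform choice among $O(1/\varepsilon)$ deterministic truthful mechanisms achieves the same ratio with no dependence on $H$. We also obtain a universally truthful scheme for a fixed display order, and a deterministic auction with a $1-\varepsilon$ fraction of the optimal revenue under independent priors.
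\end{abstract}

\section{Introduction}\label{sec:intro}
Position auctions sell a user's attention to advertisers whose values per click are private~\cite{Varian07,EOS07}. When sponsored content is placed inside a generated answer, the probability of a click depends on how well an advertisement fits the surrounding passage. Balseiro et al.~\cite{Balseiro26} model this by an arbitrary matrix of advertiser--position click probabilities. The platform selects a matching and a display order, and the user reads until the first click.

Truthful bidding requires that an advertiser's click-through rate (CTR) never fall when its bid rises. Balseiro et al.\ give a $4/(1-\varepsilon)$-approximation that is not known to have this property and a randomized $O(\log m)$-approximation that has it, where $m$ is the number of positions. They ask how large the gap between algorithms and monotone algorithms really is. Chen and Xie~\cite{ChenXie26} obtain a monotone factor of $6$. Liu et al.~\cite{Liu26} and Jiang, Gao, and Cai~\cite{JGC26} obtain a factor of $2$.

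All three mechanisms delete selected advertisements at random, so that expected CTRs obey a tractable formula. Their incentive guarantees hold only on average over these deletions. Without them, a CTR is a product of many input numbers, and a small change anywhere earlier in the list can lower it. To our knowledge, no efficient constant-factor mechanism for this model was known to be deterministic and truthful, or even universally truthful.

We show that deterministic truthfulness is compatible with an arbitrarily small loss. Our model also allows an arbitrary continuation probability for each advertiser--position pair. Write $\OPT(b)$ for the optimal reported welfare at bids $b$. Our algorithms use one subroutine, \emph{bipartite exact matching}: given a bipartite graph with red and blue edges and an integer $k$, decide whether some perfect matching has exactly $k$ red edges. This problem has a randomized polynomial-time algorithm~\cite{MVV87}.

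\begin{thm}[Main result]\label{thm:main}
Fix $\varepsilon\in(0,1)$. For every cascade position auction with free display order and every integer $H\ge1$, there is a deterministic mechanism with the following properties.
\begin{enumerate}[leftmargin=*,itemsep=2pt,topsep=1pt]
\item Truthful bidding is a dominant strategy, and each price per click lies between zero and the bid.
\item The welfare is at least $(1-\varepsilon)\OPT(b)$ for every $b\in(\{0\}\cup[1,H])^n$.
\item The allocation and payments are exactly computable in deterministic time polynomial in the input length and $H$, given a subroutine for bipartite exact matching.
\end{enumerate}
\end{thm}

A constant number of random bits removes the bound on the bids. With more random bits, the method also covers the \emph{fixed-order} model, in which positions are read in a prescribed order and $\OPT$ refers to that order.

\begin{thm}[Unrestricted bids]\label{thm:universal}
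Fix $\varepsilon\in(0,1)$. For both free and fixed order, there is a distribution over deterministic truthful mechanisms with expected welfare at least $(1-\varepsilon)\OPT(b)$ for every $b\ge0$. Given the same subroutine, it runs in time polynomial in the binary input length. For free order, it is uniform over $O(1/\varepsilon)$ mechanisms.
\end{thm}

With a prior, the free-order mechanism needs neither a bound on the bids nor a random choice, and it can be directed at revenue.

\begin{thm}[Revenue]\label{thm:revenue}
Fix $\varepsilon\in(0,1)$, and let the values be independent with explicitly given finite distributions. For free order, there is a deterministic truthful mechanism whose expected revenue is at least $1-\varepsilon$ times that of every randomized, Bayesian incentive-compatible, interim individually rational mechanism. Given the same subroutine, it runs in time polynomial in the binary input length. For fixed order, the same holds for a distribution over deterministic truthful mechanisms.
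\end{thm}

The subroutine is used only to evaluate the mechanisms and plays no part in their definition. Its random string can be drawn once, before bidding. Except with exponentially small probability, the resulting deterministic program is correct on \emph{all} bid vectors at once (Proposition~\ref{prop:seed}). In particular, the mechanisms have polynomial-size circuits unconditionally. Evaluating them with no random string would follow from a deterministic polynomial-time algorithm for bipartite exact matching. A recent preprint claims such an algorithm~\cite{Du26}, and none of our statements depends on it.

Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:model} fixes the model. Section~\ref{sec:overview} outlines the argument, which is carried out in Sections~\ref{sec:certified}--\ref{sec:complexity}. The appendix illustrates the main construction.

\section{Related Work}\label{sec:related}
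\paragraph{Cascade position auctions.}
The closest results are those of \cite{Balseiro26,ChenXie26,Liu26,JGC26} described above. For revenue, Balseiro et al.\ state an approximately incentive-compatible $O(\log m)$-approximation. The mechanism of Liu et al.\ respects a fixed order, and they show that no order-preserving rule beats factor $2$ against the free-order optimum. They leave the complexity of the fixed-order optimum open; Theorem~\ref{thm:universal} approximates that optimum. Jiang, Gao, and Cai show that exact optimization of a natural surrogate for welfare can violate monotonicity of the actual CTRs. Our certificates are designed to exclude this kind of failure.

\paragraph{Cascades with position multipliers.}
Kempe and Mahdian~\cite{KM08} and Aggarwal et al.~\cite{AFMP08} solve the case in which the probabilities depend only on the advertiser. With position multipliers, Kempe and Mahdian give a constant-factor algorithm and a quasi-polynomial approximation scheme. We use their idea of discarding the part of a list that is rarely reached. Gatti and Rocco~\cite{GR13} give a constant-factor mechanism that is truthful in expectation, and Farina and Gatti~\cite{FG17} give a deterministic factor $2$ in restricted cases. When slots may be left empty, this model is a special case of our fixed-order model.

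\paragraph{Monotone approximation schemes.}
Optimizing over a range that does not depend on the bids is a standard route to truthfulness~\cite{NR07}. Briest, Krysta, and V\"ocking~\cite{BKV11} and Grandoni et al.~\cite{GKLV14} derive monotone approximation schemes from exact pseudopolynomial algorithms, and the latter also use randomized exact matching. In those reductions an agent either wins or loses, so rounding does not obscure what it receives. For scheduling on related machines, where it does, a deterministic truthful scheme~\cite{CK13} followed a scheme that is truthful in expectation~\cite{DDDR11}. Our randomly shifted grids are instances of the shifting technique~\cite{HM85}. The new ingredient here is the construction of near-optimal lists with short certificates in Section~\ref{sec:structure}.

\section{Model and Preliminaries}\label{sec:model}
There are $n$ advertisers, $m$ positions, and a capacity $K\ge1$. Each pair $e=(i,j)$ has a public click probability $p_e\in[0,1]$ and a public continuation probability $c_e\in[0,1]$. The first-click model of~\cite{Balseiro26,ChenXie26} is the case $c_e=1-p_e$. All inputs are binary-encoded rationals.

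\begin{defn}[Feasible list]\label{def:list}
A feasible list is a sequence $A=(e_1,\dots,e_\ell)$ of $\ell\le K$ pairs, called its \emph{ads}, with distinct advertisers and distinct positions. In the free-order model there is no further condition. In the fixed-order model the positions must increase along the list. The CTR of the advertiser $i$ of $e_r$ is
\[
y_i(A)=p_{e_r}\prod_{k<r}c_{e_k},
\]
and $y_i(A)=0$ if $i$ is not displayed. We put $W(b,A)=\sum_i b_iy_i(A)$ and $\OPT(b)=\max_A W(b,A)$.
\end{defn}

Deleting an ad preserves feasibility and lowers no other CTR. We therefore discard all pairs with $p_e=0$ and all advertisers left without a pair. Let $\pi_i=\max_jp_{ij}>0$, and call $\sigma_i=b_i\pi_i$ the \emph{score} of $i$. Always $y_i(A)\le\pi_i$, with equality when $i$ is displayed alone on a best pair. Hence
\begin{equation}\label{eq:scores}
\sigma_{\max}:=\max_i\sigma_i\le\OPT(b)\le\sum_i\sigma_i .
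\end{equation}

A deterministic mechanism maps bids $b$ to a list, with CTRs $y_i(b)$, and to payments $\pay_i(b)$. It is \emph{truthful} if bidding the true value $v_i$ maximizes $v_iy_i(b)-\pay_i(b)$ for every $b_{-i}$. A distribution over such mechanisms is \emph{universally truthful}. An allocation rule is \emph{monotone} if each $y_i(b)$ is nondecreasing in $b_i$. A monotone rule is truthful with the payments~\cite{Myerson81,AT01}
\begin{equation}\label{eq:payment}
\pay_i(b)=b_iy_i(b)-\int_0^{b_i}y_i(z,b_{-i})\,dz .
\end{equation}
These lie in $[0,b_iy_i(b)]$, so they can be collected through a price per click in $[0,b_i]$.

Throughout, $t$ is the least power of two with $t\ge7/\varepsilon$.

\section{Overview of the Mechanism}\label{sec:overview}
We divide each advertiser's possible CTRs into public \emph{cells} of multiplicative width about $1+1/t$. Each cell carries an integer \emph{credit}, and higher cells carry at least as much credit as lower ones. The mechanism maximizes a bid-weighted sum of credits over a fixed range of lists and breaks ties in a fixed order. If an advertiser raises its bid, then either its credit strictly increases or the whole list stays the same. In both cases its exact CTR does not fall.

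This argument needs the cell of the exact CTR, and an estimate that is off by one cell does not suffice. Exact matching can control the rounded probability of reaching a constant number of checkpoints in the list. Between checkpoints, that probability is known only approximately. We therefore restrict the range to \emph{certified} lists, in which the checkpoints already determine every cell (Section~\ref{sec:certified}).

The main task is to show that this range contains a near-optimal list for every bid vector (Section~\ref{sec:structure}). Deleting the ads that lie near a cell boundary does not work directly, because they may carry all of the value and each deletion moves the later ads. Instead, we sort each stretch of the list so that the ads' boundaries move backward while the reader moves forward. The two sequences cross at most once. If the advertisers' grids are slightly staggered, deleting the single ad at the crossing certifies the stretch. A separate repair step protects the few ads that are too valuable to delete.

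Section~\ref{sec:mechanism} scales the bids to polynomially bounded integers without losing monotonicity. Section~\ref{sec:complexity} reduces the resulting optimization to exact matching.

\section{Certified Lists}\label{sec:certified}
The range depends on an integer period $P$, an integer $Q$, and offsets $\theta_i\in\{0,\dots,P-1\}$. They are chosen in Section~\ref{sec:structure}, independently of the bids. Put
\[
\rho=1+\frac1{tP},\qquad T=t^2P .
\]
Then $\rho^{-P}\ge e^{-1/t}\ge1-1/t$, and Bernoulli's inequality gives $\rho^{T}\ge t$. For each pair $e$, define the nonnegative integers
\[
a_e=\lfloor\log_\rho(1/p_e)\rfloor,\qquad
w_e=\min\bigl\{T,\lfloor\log_\rho(1/c_e)\rfloor\bigr\},
\]
with $w_e=T$ if $c_e=0$. We call $w_e$ the \emph{weight} of $e$ and write $w(F)=\sum_{e\in F}w_e$. The \emph{depth} of an ad in a list is the total weight of its predecessors.

Suppose that an ad $e=(i,j)$ has depth $x<T$. No predecessor then has weight $T$, and at most $n$ logarithms have been rounded down. Thus
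\begin{equation}\label{eq:logctr}
a_e+x\le\log_\rho\frac1{y_i(A)}<a_e+x+n .
\end{equation}

\begin{defn}[Cells and credits]\label{def:credit}
The cells of advertiser $i$ are the intervals $[\theta_i+kP,\theta_i+(k+1)P)$ for $k\in\Z$. For $0<y\le\pi_i$, let $z$ be the left endpoint of the cell containing $\log_\rho(1/y)$. The credit of $y$ is $G_i(y)=\lfloor tn\rho^{-z}/\pi_i\rfloor$. We put $G_i(0)=0$.
\end{defn}

The function $G_i$ is nondecreasing. Since $y\le\rho^{-z}\le\rho^Py$, it satisfies
\begin{equation}\label{eq:credit}
tn\,y-\pi_i\le\pi_iG_i(y)\le\rho^P\,tn\,y\qquad(0\le y\le\pi_i).
\end{equation}
In particular, credits are integers between $0$ and $2tn$.

\begin{defn}[Barriers and certificates]\label{def:cert}
A \emph{barrier} of $e=(i,j)$ is an integer $\beta$ with $a_e+\beta\equiv\theta_i\pmod P$. A \emph{block} is a nonempty run of consecutive ads in a list. A block whose first and last ads have depths $u$ and $v$ is \emph{valid} if none of its ads has a barrier in $(u,v+n]$. A \emph{certified list} is a feasible list with all depths below $T$, together with a partition into at most $Q$ valid blocks. The empty list is certified.
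\end{defn}

\begin{lem}[Checkpoints determine credits]\label{lem:cell}
Let $e=(i,j)$ belong to a block of a certified list $A$, and let $u$ be the first depth of that block. Then $\log_\rho(1/y_i(A))$ lies in the same cell as $a_e+u$. Hence $G_i(y_i(A))$ depends only on $e$ and $u$.
\end{lem}
\begin{proof}
Let $v$ be the last depth of the block. By~\eqref{eq:logctr}, the logarithm lies in $[a_e+u,a_e+v+n)$. Validity says that $(a_e+u,a_e+v+n]$ contains no endpoint of a cell of $i$.
\end{proof}

The bound on depths costs little.

\begin{lem}[Truncation]\label{lem:trunc}
For every $b\ge0$, some feasible list $A^*$ uses only advertisers with positive bids, has all depths below $T$, and satisfies $W(b,A^*)\ge(1-1/t)\OPT(b)$.
\end{lem}
\begin{proof}
Take an optimal list and delete the advertisers with zero bids. The ads of depth at least $T$ form a suffix. Since $c_e\le\rho^{-w_e}$ for every $e$, this suffix is reached with probability at most $\rho^{-T}\le1/t$. It is itself a feasible list, so it contributes at most $\OPT(b)/t$. Delete it.
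\end{proof}

\section{Near-Optimal Certified Lists}\label{sec:structure}
For free order, we construct one choice of offsets that works for every bid vector. For fixed order, we use random offsets.

\subsection{Staggered grids}
In the free-order model, set
\begin{equation}\label{eq:params}
h=(1+10t^4)^t,\qquad Q=8t^2+h,\qquad P=4n^2m^2(nm+1)^h .
\end{equation}
Note that $h$ and $Q$ depend only on $\varepsilon$, and that $n\le P/2$.

\begin{lem}[Choice of offsets]\label{lem:offsets}
One can compute in polynomial time offsets with the following properties.
\begin{enumerate}[label=\textup{(S\arabic*)},leftmargin=*,itemsep=2pt,topsep=1pt]
\item Barriers of pairs with different advertisers differ by at least $n$.
\item For every set $F$ of at most $h$ pairs, no pair has a barrier in $(w(F),w(F)+n^2]$.
\end{enumerate}
\end{lem}
\begin{proof}
The numbers $a_e$ and $w_e$ do not depend on the offsets. Choose $\theta_1,\dots,\theta_n$ in turn. For advertiser $i$, condition (S1) excludes the residues $a_e+\theta_{i'}-a_{e'}+d$, where $e$ is a pair of $i$, $e'$ is a pair of an earlier advertiser $i'$, and $|d|<n$. There are at most $2n^2m^2$ of them. Condition (S2) excludes the residues $a_e+w(F)+d$ with $1\le d\le n^2$, of which there are at most $n^2m(nm+1)^h$. Fewer than $P$ residues are excluded in total, and we take the least remaining one.
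\end{proof}

\subsection{Sorting against the barriers}
Fix these offsets. A \emph{pool} is a run of consecutive ads that either has total weight below $P/2$ or consists of a single ad.

\begin{lem}[One crossing per pool]\label{lem:sort}
The ads of a pool can be reordered, and at most one of them deleted, so that the remaining ones form at most two valid blocks.
\end{lem}
\begin{proof}
Let the pool start at depth $x$. After any reordering and deletion within the pool, its depths lie in $[x,x+P/2)$. Since $n\le P/2$, only barriers in $(x,x+P]$ affect validity. Each ad has exactly one barrier in this interval.

Order the ads as $e_1,\dots,e_\ell$ so that these barriers satisfy $\beta_1>\dots>\beta_\ell$. By (S1), consecutive barriers differ by at least $n$. Let $x=x_1\le\dots\le x_\ell$ be the resulting depths. If $\beta_\ell>x_\ell+n$, the whole pool is a valid block. Otherwise, let $r$ be the first index with
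\[
\beta_r\le x_r+n,
\]
and delete $e_r$.

For $k<r$ we have $\beta_k\ge\beta_{r-1}>x_{r-1}+n$. Thus $e_1,\dots,e_{r-1}$ form a valid block if $r>1$. After the deletion, the ads $e_{r+1},\dots,e_\ell$ start at depth $x_r$. For $k>r$ we have $\beta_k\le\beta_r-n\le x_r$, so they form a valid block if $r<\ell$.
\end{proof}

\subsection{Protecting the valuable ads}
The ad deleted in Lemma~\ref{lem:sort} could carry most of the welfare. We therefore keep the most valuable ads out of the pools and make each of them a block of its own. Condition (S2) ensures that such an ad can always be moved off a barrier by deleting a less valuable one.

\begin{prop}[Free order]\label{prop:free}
With the parameters~\eqref{eq:params} and the offsets of Lemma~\ref{lem:offsets}, every $b\ge0$ admits a certified list $A^\circ$ that uses only advertisers with positive bids and satisfies
\[
W(b,A^\circ)\ge(1-3/t)\OPT(b).
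\]
\end{prop}
\begin{proof}
Start from the list $A^*$ of Lemma~\ref{lem:trunc}. The \emph{contribution} of an ad is its term $b_iy_i(A^*)$.

\emph{Step 1: heavy and light ads.}
Rank the ads by decreasing contribution. Put $g_k=(1+10t^4)^k-1$, so that $g_{k+1}-g_k=10t^4(g_k+1)$. The $t$ rank intervals $(g_k,g_{k+1}]$ with $0\le k<t$ are disjoint, so one of them has total contribution at most $\OPT(b)/t$. Let $g=g_k\le h$ for this interval. Call the ads of rank at most $g$ \emph{heavy} and the others \emph{light}. Then
\begin{equation}\label{eq:light}
\text{any set of at most $10t^4(g+1)$ light ads contributes at most $\OPT(b)/t$.}
\end{equation}

\emph{Step 2: pools.}
Group the ads of $A^*$ into \emph{zones} according to the value of $\lfloor2x/P\rfloor$, where $x$ is the depth. There are at most $2t^2$ zones. The ads of a zone other than its last ad have total weight below $P/2$. Rearrange them so that the light ones come first, and let these light ads form a pool. The last ad of the zone stays last. If it is light, it forms a pool by itself. The list is now a sequence of heavy ads and at most $4t^2$ pools. From here on we only delete light ads and reorder within pools. In particular, the depth of a heavy ad never increases.

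\emph{Step 3: sweeps and repairs.}
A \emph{sweep} applies Lemma~\ref{lem:sort} to the nonempty pools from first to last. Treating a pool changes no earlier depth, so after a sweep every pool consists of at most two valid blocks. If each heavy ad is then a valid block by itself, we stop.

Otherwise, some heavy ad $e$ at depth $x$ has a barrier $\beta\in(x,x+n]$. Let $F$ be the set of its heavy predecessors. If all of its light predecessors had weight at most $n-1$, then $w(F)\le x\le w(F)+(n-1)^2$. This would put $\beta$ in $(w(F),w(F)+n^2]$, contrary to (S2). So some light predecessor has weight at least $n$. Delete it, and call this a \emph{repair} of $(e,\beta)$. Then sweep again, and continue in the same way.

\emph{Step 4: depths and termination.}
At all times, every predecessor of an ad is one of the ads that preceded the last ad of its zone in $A^*$. Hence each ad's depth stays below $T$, and it exceeds that ad's depth in $A^*$ by less than $P/2$.

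After a repair of $(e,\beta)$ at depth $x$, every later depth $x'$ of $e$ satisfies $x'+n\le x<\beta$. Thus $(e,\beta)$ is repaired only once. Since $\beta\in(0,T+n]$, each heavy ad has at most $t^2+1$ barriers that can require a repair. The process therefore stops after at most $g(t^2+1)+1$ sweeps. Each sweep, together with the repair that follows it, deletes at most $4t^2+1$ light ads. The total number of deletions is at most
\[
(g+1)(t^2+1)(4t^2+1)\le10t^4(g+1).
\]
The final list $A^\circ$ consists of at most $8t^2+g\le Q$ valid blocks, so it is certified.

\emph{Step 5: welfare.}
By~\eqref{eq:light}, the surviving ads have total contribution at least $(1-2/t)\OPT(b)$. By Step~4 and~\eqref{eq:logctr}, the quantity $\log_\rho(1/y_i)$ of a survivor has increased by less than $P/2+n\le P$. Its CTR is therefore at least $\rho^{-P}\ge1-1/t$ times its CTR in $A^*$. Finally, $(1-1/t)(1-2/t)\ge1-3/t$.
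\end{proof}

\subsection{Fixed order}
Sorting is not available when the order is fixed. In that model, let $\Delta$ be the least power of two with $\Delta\ge n$, and set $P=t\Delta$ and $Q=t^3$. Draw the offsets independently and uniformly from $\{0,\dots,P-1\}$. This uses $n\log_2P$ fair bits.

\begin{prop}[Fixed order]\label{prop:fixed}
For every $b\ge0$ there is a certified list $A^\circ$, depending on the offsets, that uses only advertisers with positive bids and satisfies $\E[W(b,A^\circ)]\ge(1-3/t)\OPT(b)$.
\end{prop}
\begin{proof}
Scan the list $A^*$ of Lemma~\ref{lem:trunc}, which does not depend on the offsets. On reaching an ad $e=(i,j)$, let $x$ be the total weight of the ads kept so far and let $k=\lfloor x/\Delta\rfloor$. Keep $e$ if and only if it has no barrier in $(k\Delta,(k+2)\Delta]$.

The kept ads with a common value of $k$ are consecutive, and they form a valid block because $n\le\Delta$. There are at most $T/\Delta=t^3$ values of $k$, so the kept ads form a certified list. When $e$ is examined, $k$ depends only on the offsets of other advertisers. Hence $e$ is deleted with probability $2\Delta/P=2/t$. A kept ad has at least its original CTR, and the bound follows from $(1-2/t)(1-1/t)\ge1-3/t$.
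\end{proof}

\section{Welfare and Incentive Guarantees}\label{sec:mechanism}
All three theorems use one allocation rule. They differ in how they select the participants and scale the bids.

\begin{construction}[The core rule]\label{con:core}
Let $I$ be a set of advertisers and let $B>0$ be a \emph{unit}. Give each $i\in I$ the integer \emph{priority} $s_i=\lfloor\sigma_i/B\rfloor$. Among the certified lists that use only advertisers in $I$, the rule $\Core(b;I,B)$ selects a maximizer of
\begin{equation}\label{eq:Phi}
\Phi_s(A)=\sum_{i\in I}s_i\,G_i(y_i(A)).
\end{equation}
It takes the first maximizer in a total order that does not depend on $s$. The order is specified in the proof of Proposition~\ref{prop:compute}.
\end{construction}

\begin{prop}[Exact monotonicity]\label{prop:mono}
Fix any offsets, $I$, and $B$. For each $i\in I$, the CTR of $i$ in $\Core(b;I,B)$ is nondecreasing in $b_i$.
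\end{prop}
\begin{proof}
Let a higher bid of $i$ change the priorities from $s$ to $s'$ and the selected list from $A$ to $A'$. If $s_i'=s_i$, then $A'=A$. Otherwise $s_i'>s_i$, and
\begin{equation}\label{eq:exchange}
\bigl[\Phi_s(A)-\Phi_s(A')\bigr]+\bigl[\Phi_{s'}(A')-\Phi_{s'}(A)\bigr]
=(s_i'-s_i)\bigl[G_i(y_i(A'))-G_i(y_i(A))\bigr].
\end{equation}
Both brackets on the left are nonnegative by optimality, so the credit of $i$ does not decrease. If it strictly increases, then $y_i(A')>y_i(A)$ because $G_i$ is nondecreasing. If it is unchanged, both brackets vanish. Then $A$ and $A'$ are both optimal for $s$ and for $s'$, and the common tie-breaking order forces $A'=A$.
\end{proof}

\begin{prop}[Welfare of the core rule]\label{prop:welfare}
Suppose that $\sigma_i<B$ for every $i\notin I$. For free order, $A=\Core(b;I,B)$ satisfies
\begin{equation}\label{eq:corewelfare}
W(b,A)\ge(1-5/t)\OPT(b)-nB .
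\end{equation}
For fixed order, the same bound holds in expectation over the offsets.
\end{prop}
\begin{proof}
Put $\hat b_i=B\lfloor\sigma_i/B\rfloor/\pi_i$ for every $i$. This vector vanishes outside $I$. We have $0\le(b_i-\hat b_i)\pi_i<B$, and hence $\OPT(\hat b)\ge\OPT(b)-nB$.

Let $A^\circ$ be the list given by Proposition~\ref{prop:free} or~\ref{prop:fixed} for $\hat b$. It uses only advertisers in $I$. By~\eqref{eq:credit} and the optimality of $A$,
\[
\rho^P\,tn\,W(\hat b,A)\ge B\,\Phi_s(A)\ge B\,\Phi_s(A^\circ)\ge tn\,W(\hat b,A^\circ)-\sum_i\hat b_i\pi_i .
\]
By~\eqref{eq:scores}, the last sum is at most $n\OPT(\hat b)$. Therefore
\[
W(b,A)\ge W(\hat b,A)\ge(1-1/t)(1-4/t)\OPT(\hat b),
\]
in expectation if the order is fixed. This implies~\eqref{eq:corewelfare}.
\end{proof}

To keep the priorities small, the unit must follow the scale of the bids. A change of $I$ or $B$ can, however, alter the list arbitrarily. Each mechanism below lets an advertiser cause such a change only if it has CTR $0$ before the change or its largest possible CTR $\pi_i$ afterwards. Each returns the empty list when all scores are zero.

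\subsection{Bids in a bounded range}
\begin{construction}\label{con:bounded}
Replace bids below $1$ by $0$ and bids above $H$ by $H$. Let $I=\{i:b_i>0\}$ and $B=\max_{i\in I}\pi_i/(tn)$. Return $\Core(b;I,B)$.
\end{construction}

\begin{prop}\label{prop:bounded}
For free order, Construction~\ref{con:bounded} is monotone, uses priorities at most $tnH$, and has welfare at least $(1-6/t)\OPT(b)$ for $b\in(\{0\}\cup[1,H])^n$.
\end{prop}
\begin{proof}
Advertiser $i$ has CTR $0$ when $b_i<1$. For $b_i\ge1$, neither $I$ nor $B$ depends on $b_i$, so Proposition~\ref{prop:mono} applies. The bound on priorities follows from $\sigma_i\le H\pi_i$. Since participants bid at least $1$, we have $nB\le\sigma_{\max}/t\le\OPT(b)/t$. Now apply~\eqref{eq:corewelfare}.
\end{proof}

\subsection{Unrestricted bids}
\begin{construction}\label{con:window}
Let $N=tn$, and draw $\gamma$ uniformly from $\{0,\dots,t-1\}$, independently of the offsets. Let $B$ be the largest number of the form $N^{\gamma+kt}$, $k\in\Z$, with $B\le\sigma_{\max}$, and let $I=\{i:\sigma_i\ge B\}$. If $I$ has one member, display that advertiser alone on a best pair. Otherwise return $\Core(b;I,B)$.
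\end{construction}

\begin{prop}\label{prop:window}
In both order models, Construction~\ref{con:window} is monotone for every $\gamma$ and all offsets. It uses priorities below $N^t$ and has expected welfare at least $(1-7/t)\OPT(b)$.
\end{prop}
\begin{proof}
The bound on priorities follows from $\sigma_{\max}<N^tB$.

Fix $b_{-i}$. If all other scores vanish, then $i$ has CTR $\pi_i$ at every positive bid. Otherwise let $B'$ be the unit determined by the other scores alone. For $\sigma_i<B'$, advertiser $i$ is not displayed. For $B'\le\sigma_i<N^tB'$, the unit is $B'$ and $I$ is a fixed set with at least two members, so Proposition~\ref{prop:mono} applies. For $\sigma_i\ge N^tB'$, we have $I=\{i\}$ and the CTR is $\pi_i$. The rule is thus monotone.

Unless $\gamma\equiv\lfloor\log_N\sigma_{\max}\rfloor\pmod t$, we have $B\le\sigma_{\max}/N$ and hence $nB\le\OPT(b)/t$. If $|I|=1$, the welfare is $\sigma_{\max}\ge\OPT(b)-nB$ by~\eqref{eq:scores}. Otherwise~\eqref{eq:corewelfare} applies. The expected welfare is therefore at least $(1-1/t)(1-6/t)\OPT(b)$.
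\end{proof}

\subsection{Revenue}
Let the values $v_i$ be independent with finite supports. We use the following standard form of Myerson's theorem~\cite{Myerson81}; see~\cite{Elkind07,CDW21} for finite supports. Each advertiser has a nondecreasing \emph{ironed virtual value} function $\bar\varphi_i$ on its support, computable in polynomial time. In every Bayesian incentive-compatible and interim individually rational mechanism,
\begin{equation}\label{eq:virtual}
\E[\pay_i]\le\E[\bar\varphi_i(v_i)\,y_i].
\end{equation}
Equality holds if $y_i$ is a nondecreasing function of $\bar\varphi_i(v_i)$ for every $v_{-i}$ and payments follow~\eqref{eq:payment}. Here reports are rounded down to the support, and a report below the support receives nothing.

\begin{construction}\label{con:revenue}
Put $b_i=\max\{\bar\varphi_i(v_i),0\}$, with $b_i=0$ for a report below the support, and compute the scores from $b$. Let $U=\E[\sigma_{\max}]$ under the prior. If $\sigma_{\max}\ge tnU$, display the advertiser of highest score alone on a best pair, breaking ties by index. Otherwise return $\Core(b;I,B)$ with $I=\{i:b_i>0\}$ and $B=U/(tn)$.
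\end{construction}

\begin{prop}\label{prop:revenue}
Construction~\ref{con:revenue} is monotone for all offsets and uses priorities below $t^2n^2$. Its expected revenue is at least $1-7/t$ times the optimal expected revenue.
\end{prop}
\begin{proof}
By~\eqref{eq:virtual}, the optimal revenue is at most $\E[\OPT(b)]$. If $U=0$ there is nothing to prove, so let $U>0$. The bound on priorities is immediate.

If another advertiser has score at least $tnU$, the CTR of $i$ is $0$ until $i$ becomes the top advertiser and is $\pi_i$ from then on. Otherwise it is $0$ at $\sigma_i=0$, is nondecreasing on $0<\sigma_i<tnU$ by Proposition~\ref{prop:mono}, and is $\pi_i$ for $\sigma_i\ge tnU$. Thus $y_i$ is a nondecreasing function of $\bar\varphi_i(v_i)$. Only advertisers with $b_i>0$ are displayed, so the expected revenue equals $\E[W(b,A)]$, where $A$ is the returned list.

When the core rule is used, \eqref{eq:corewelfare} bounds the loss against $\OPT(b)$ by $5\OPT(b)/t+U/t$. In the other case, \eqref{eq:scores} bounds it by
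\[
\sum_i\sigma_i\,\ind\Bigl\{\max_{k\ne i}\sigma_k\ge tnU\Bigr\}.
\]
By independence and Markov's inequality, each term of this sum has expectation at most $U/(tn)$. Since $U\le\E[\OPT(b)]$, the total expected loss is at most $7\E[\OPT(b)]/t$.
\end{proof}

\section{Exact Computation and Bit Complexity}\label{sec:complexity}
It remains to evaluate the core rule and the payments. Let $L$ be the binary input length. For fixed $\varepsilon$, the numbers $P$ and $T$ are polynomial in $n$ and $m$, and $a_e=O(tPL)$. Every power of $\rho$ that we use is therefore a rational of polynomial length. The numbers $a_e$ and $w_e$, and all credits, can be computed by exact rational arithmetic.

\begin{prop}[Evaluating the core rule]\label{prop:compute}
Suppose that all priorities are at most $R\ge1$. Then $\Core(b;I,B)$ is computable in deterministic time polynomial in $L$ and $R$, given a subroutine for bipartite exact matching. Each query has size polynomial in $n$, $m$, and $R$.
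\end{prop}
\begin{proof}
The \emph{skeleton} of a certified list with $q\le Q$ blocks is the sequence $(f_k,d_k)_{k=1}^q$, where $f_k$ is the last ad of block $k$ and $d_k<T$ is the total weight of its other ads. The skeleton determines the first and last depths of every block:
\[
u_1=0,\qquad v_k=u_k+d_k,\qquad u_{k+1}=v_k+w_{f_k}.
\]
There are at most $(nmT+1)^Q$ candidate skeletons. We retain those in which $(f_1,\dots,f_q)$ is a feasible list on $I$, every $v_k$ is below $T$, and no $f_k$ has a barrier in $(u_k,v_k+n]$.

Fix such a skeleton. An \emph{option} is a tuple $(e,k)$ such that the advertiser of $e$ is in $I$, the pair $e$ shares no advertiser or position with $f_1,\dots,f_q$, and $e$ has no barrier in $(u_k,v_k+n]$. For fixed order, the position of $e$ must also precede that of $f_k$ and, if $k>1$, follow that of $f_{k-1}$. Call a set of options \emph{admissible} if it forms a matching, has at most $K-q$ members, and places total weight exactly $d_k$ in each block $k$. The certified lists with this skeleton are exactly the feasible lists obtained from an admissible set by placing the options of block $k$ immediately before $f_k$.

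By Lemma~\ref{lem:cell}, each option $(e,k)$ adds a known integer $\omega(e,k)\le2tnR$ to $\Phi_s$, whatever the arrangement inside the block. The ads $f_k$ add a known constant. We order certified lists lexicographically by skeleton, then by the incidence vector of the option set, and then by the sequence of positions. The last criterion places the options of each block in increasing order of position. This is the tie-breaking order of Construction~\ref{con:core}.

We next decide whether some admissible set has exactly $\ell$ members and total value exactly $V$. Let $D=1+n\max\{T,2tnR\}$, so that only $0\le V<D$ is relevant. Represent option $(e,k)$ by an edge with label $\omega(e,k)+w_eD^k$. No carries occur when at most $n$ labels are added in base $D$. We therefore need a matching with $\ell$ edges and total label $V+\sum_kd_kD^k$.

The reduction of this question to exact matching is standard~\cite{PY82}. Add $n-\ell$ dummy positions adjacent to all real advertisers and $m-\ell$ dummy advertisers adjacent to all real positions, with label zero on the new edges. Perfect matchings now use exactly $\ell$ options. Replace each edge of label $\lambda$ by a path of $2\lambda+3$ edges, and color exactly $\lambda$ of its odd-numbered edges red. A perfect matching uses either all odd-numbered or all even-numbered edges of each path, according to whether the original edge is selected. The new graph is simple and bipartite, and red counts in it equal total labels. Its size is polynomial because the labels are below $D^{Q+1}$.

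Trying all skeletons, $\ell$, and $V$ gives the maximum of $\Phi_s$ and the first skeleton that attains it. We then examine the options of that skeleton in order, and delete each one whose removal leaves the maximum attainable. The options that remain form the first optimal admissible set.
\end{proof}

\subsection{Implementing the subroutine}
Mulmuley, Vazirani, and Vazirani~\cite{MVV87} decide exact matching in randomized polynomial time, with one-sided error at most $1/2$. Adleman's argument~\cite{Adleman78} makes the guarantee simultaneous over all bids, which is the form needed for incentives.

\begin{prop}[One random string for all bids]\label{prop:seed}
Fix $\varepsilon$. For all $n,m,R$ and $\kappa\ge1$, the subroutine can be implemented by a polynomial-time program that reads one random string of length polynomial in $n,m,R,\kappa$. With probability at least $1-2^{-\kappa}$ over this string, the program correctly answers every query that Proposition~\ref{prop:compute} can make, for all probabilities and all bids with priorities at most $R$.
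\end{prop}
\begin{proof}
Every query has at most $S$ bits, where $S$ is polynomial in $n$, $m$, and $R$. Repeat the algorithm of~\cite{MVV87} $S+\kappa+1$ times, and use the same random bits for every query. A fixed query is answered wrongly with probability at most $2^{-S-\kappa-1}$. There are fewer than $2^{S+1}$ queries, and a union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:universal}, and~\ref{thm:revenue}]
Use Constructions~\ref{con:bounded}, \ref{con:window}, and~\ref{con:revenue}, respectively, with the payments~\eqref{eq:payment}. Propositions~\ref{prop:bounded}, \ref{prop:window}, and~\ref{prop:revenue} give monotonicity, and hence truthfulness. They also give the approximation guarantees, since $7/t\le\varepsilon$. For free order the offsets are deterministic, so the only random choice is the value of $\gamma$ in Construction~\ref{con:window}, which has $t=O(1/\varepsilon)$ possibilities.

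The priorities are bounded by $R=tnH$, $R=(tn)^t$, and $R=t^2n^2$, respectively. The number $U$ is computable in polynomial time because the distribution function of $\sigma_{\max}$ is the product of those of the scores. Proposition~\ref{prop:compute} therefore computes each allocation within the stated time.

Finally, the integrand in~\eqref{eq:payment} is a step function with a known list of possible breakpoints. In Construction~\ref{con:bounded}, they are $1$ and the at most $R$ multiples of $B/\pi_i$ in $[1,H]$, where $B$ is the unit when $i$ participates. In Construction~\ref{con:window}, they are $0$ and the first $R$ positive multiples of $B'/\pi_i$. In Construction~\ref{con:revenue}, they are the support points. One evaluation of the allocation on each piece gives the payment exactly.
\end{proof}

\section{Conclusion and Discussion}\label{sec:conclusion}
Cascade position auctions admit near-optimal welfare and revenue in dominant strategies, without random omission of advertisements. The mechanisms do not need to control CTRs exactly. They only need to know the cell of each CTR, and a constant number of checkpoints supplies this information for some near-optimal list.

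Our results stop short of a fully deterministic polynomial-time scheme for arbitrary binary bids in two respects. First, the evaluation uses exact matching, which we implement with a random string. Second, the running time in Theorem~\ref{thm:main} is polynomial in $H$ and not in $\log H$. We remove the dependence on $H$ only by using a prior or $O(\log(1/\varepsilon))$ random bits. Whether either limitation can be avoided is open, as is a deterministic choice of grids for fixed order. The exponent of the running time is $(1/\varepsilon)^{O(1/\varepsilon)}$ for free order, so finding practical mechanisms with comparable guarantees is a further problem.

\appendix
\section{A Worked Example}\label{app:example}
We illustrate Step~3 of Proposition~\ref{prop:free} with the small parameters $n=5$, $h=1$, and $P=1000$. A pool of four light ads starts at depth $0$ and is followed by one heavy ad. Every ad has weight $100$. The first positive barriers of the light ads are $450$, $390$, $203$, and $140$, and that of the heavy ad is $303$.

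In decreasing order of barriers, the light ads have depths $0$, $100$, $200$, and $300$. The crossing occurs at the third ad, since $203\le200+5$, so the sweep deletes it. The first two ads form a valid block because neither has a barrier in $(0,105]$. The fourth ad moves to depth $200$ and forms a valid block because its barrier $140$ lies before that depth.

The heavy ad is now at depth $300$, and its barrier lies in $(300,305]$. The rounded data do not determine its cell. A repair deletes one light predecessor, say the fourth ad, which moves the heavy ad to depth $200$. The next sweep deletes nothing, and the list is certified with two blocks.

\end{document}
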